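# Optimal precision of Raman single-qubit gates at limited laser power

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smallest spontaneous-emission error with which a rotation by an angle $\Lambda$ can be performed in a three-level Raman system, given the peak Rabi frequency $\Omega_0$ and the gate time $T$. The amplitudes, phases and detunings of the lasers are otherwise arbitrary. For slow gates and equal decay rates to the two qubit states, we prove that the optimal worst-case and average errors both equal $\Lambda^2\gamma/(2\Omega_0^2T)$ to leading order, where $\gamma$ is the amplitude decay rate of the excited state. This is half the worst-case error $\Lambda\gamma/\Delta$ of the best adiabatic gate of constant detuning $\Delta$ with the same resources. It is reached by an explicit pulse that has no non-adiabatic error. For every gate time down to the speed limit, we also obtain the optimal average error to first order in $\gamma$.

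## I. Introduction

Qubits stored in two long-lived levels of an ion, atom or quantum dot are often rotated by coupling both levels to an excited state. That state decays, so each rotation carries an error from spontaneous emission.

Caillet and Simon [1] studied this error for the adiabatic protocol of Ref. [2]. From an estimate supported by numerical calculations, they found a worst-case error close to $\Lambda\gamma/\Delta$. The same scaling was obtained for quantum-dot phase gates [3], and detailed relations between scattering and laser power are available for far-detuned gates in trapped ions [4,5]. Faster gates use hyperbolic secant pulses [6] or non-adiabatic holonomies [7]. Each of these works evaluates a particular family of pulses.

Optimization over pulses has addressed other questions. The minimum time for a gate without decay is known [8,9], and the time-optimal pulse of Ref. [9] was found to reduce the integrated excited population relative to earlier holonomic gates. Losses from the excited state have been optimized for the transfer of a given initial state [10–13]. To our knowledge, the smallest error of a *gate* over all pulses has not been determined.

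Here we determine it. In the model of Ref. [1] with equal decay rates, the optimal worst-case and average errors for $\Omega_0T\gg1$ and weak scattering are

$$E_{\rm opt}\simeq\bar E_{\rm opt}\simeq\frac{\Lambda^2\gamma}{2\Omega_0^2T}.\tag{1}$$

The adiabatic protocol needs $\Delta\lesssim\Omega_0^2T/\Lambda$, so its error $\Lambda\gamma/\Delta$ is at least twice as large. The factor of two is gained in a simple way, by sharing the rotation between the two eigenstates of the gate. The harder part is to prove that nothing further can be gained, whether by chirps, dark-state passage, composite sequences or shortcuts to adiabaticity. The same method gives the optimal average error at any value of $\Omega_0T$.

Section II defines the problem. Section III constructs pulses without non-adiabatic error. Section IV derives the lower bounds and shows that they are reached, and Section V gives our conclusions.

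## II. Gate model

Let $\Pi$ project onto the qubit states $|0\rangle,|1\rangle$, and let $|X\rangle$ be the excited state. For $0\le t\le T$ the Hamiltonian is

$$H=|\Omega(t)\rangle\langle X|+|X\rangle\langle\Omega(t)|+\Delta(t)|X\rangle\langle X|,\qquad \|\Omega(t)\|\le\Omega_0 .\tag{2}$$

The qubit-space vector $|\Omega\rangle$ collects the two complex Rabi frequencies. It may be any measurable function obeying the bound, and $\Delta$ may be any integrable function. We use the frame in which the undriven qubit is at rest, so two-photon detunings are contained in the phases of $|\Omega\rangle$.

The master equation is

$$\dot\rho=-i[H,\rho]-\tfrac{\Gamma}{2}\{|X\rangle\langle X|,\rho\}+\Gamma\rho_{XX}R .\tag{3}$$

Here $R\ge0$ acts on the qubit space and describes the state after a decay. Its trace $b\le1$ is the probability of returning to the qubit. We speak of *equal branching* if $R=b\,\Pi/2$. The master equation of Ref. [1] has $\Gamma=2\gamma$ and $b=1$, and the numerical results there are for equal branching.

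The target $U$ is a rotation by a fixed angle $0<\Lambda\le\pi$. Up to a global phase, its eigenvectors $|\pm\rangle$ have eigenvalues $e^{\pm i\Lambda/2}$. The error for an input state $\psi$ is

$$e(\psi)=1-\langle\psi|U^\dagger\rho_\psi(T)U|\psi\rangle .\tag{4}$$

Its maximum $E$ is the error used in Ref. [1]. Its average over the Bloch sphere is $\bar E\le E$. The infima over all pulses are $E_{\rm opt}$ and $\bar E_{\rm opt}$. They depend on the parameters

$$A=\Omega_0T,\qquad \epsilon=\frac{\Gamma}{\Omega_0^2T}.\tag{5}$$

Constants implied by $O(\cdot)$ depend only on $\Lambda$, unless $A$ is declared fixed.

## III. Removing the errors due to non-adiabaticity

### A. Exact no-jump equations

Let $W(t,s)$ be the propagator of $H-\frac i2\Gamma|X\rangle\langle X|$. It is a contraction. For a qubit state $\psi$, write

$$|\psi(t)\rangle=W(t,0)|\psi\rangle=M(t)|\psi\rangle+\langle c(t)|\psi\rangle\,|X\rangle ,\tag{6}$$

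where $M$ is a $2\times2$ matrix. Then $M(0)=1$, $c(0)=0$, and

$$\dot M=-i|\Omega\rangle\langle c|,\qquad \langle\dot c|=-i\langle\Omega|M-(i\Delta+\Gamma/2)\langle c| .\tag{7}$$

These equations imply

$$M^\dagger M+|c\rangle\langle c|+\Gamma\int_0^t|c\rangle\langle c|\,ds=1 .\tag{8}$$

We write $p_\psi=|\langle c|\psi\rangle|^2$ for the excited population and $P=\|c\|^2$ for its sum over a qubit basis.

If $|\Omega\rangle$ is a scalar $\Omega(t)$ times a fixed qubit state, the orthogonal state is dark. The amplitudes $a$ of the driven state and $x$ of $|X\rangle$ then obey

$$\dot a=-i\Omega x,\qquad \dot x=-i\Omega^*a-(i\Delta+\Gamma/2)x .\tag{9}$$

### B. A pulse with no non-adiabatic error

We prescribe $x(t)$ and solve for the field, as is done for shaping single photons [14]. Let $\Delta$ be constant and $x$ real with $x(0)=0$. Put $n=1-x^2-\Gamma\int_0^tx^2ds$. As long as $n>0$, substitution shows that Eq. (9) is solved by

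$$a=\sqrt n\,\exp\Big(i\Delta\int_0^t\frac{x^2}{n}ds\Big),\qquad \Omega^*=\frac{i\,[\dot x+(i\Delta+\Gamma/2)x]}{a}.\tag{10}$$

Let $A$ be large and $\epsilon$ small. Set $\Delta_0=(1-\delta)\Omega_0^2T/\Lambda$, with $\delta\le1/2$ to be chosen. On $[0,T/2]$, let $x=x_0\sin\Delta_0t$ until it reaches $x_0$, hold it there, and end with the mirror image of the rise. Then

$$\dot x^2+\Delta_0^2x^2=\Delta_0^2x_0^2,\qquad \Delta_0\int_0^{T/2}x^2dt=\tfrac12x_0^2(\Delta_0T-\pi).$$

For $x_0^2\le\Lambda/(\Delta_0T-\pi)$ we have $n=1-O(\epsilon+A^{-2})$. The phase $\Delta_0\int x^2/n\,dt$ is continuous in $x_0$, vanishes at $x_0=0$, and is at least $\Lambda/2$ at the upper end of this range. We can therefore choose $x_0$ so that the phase equals $\Lambda/2$. For $\Delta=\pm\Delta_0$ the field obeys

$$|\Omega|^2\le\frac{(\Delta_0+\Gamma/2)^2x_0^2}{n}\le(1-\delta)\,\Omega_0^2\,[1+O(\epsilon+A^{-2})].$$

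Taking $\delta$ to be a sufficiently large constant times $\epsilon+A^{-2}$ ensures $|\Omega|\le\Omega_0$.

Apply this pulse to $|+\rangle$ with $\Delta=\Delta_0$ during the first half of the gate, and to $|-\rangle$ with $\Delta=-\Delta_0$ during the second half. The result is exactly

$$c(T)=0,\qquad M(T)=\sqrt{1-q}\;U,\qquad q=\Gamma\int_0^{T/2}x^2dt\le\frac{\Lambda^2\epsilon}{2(1-\delta)} .\tag{11}$$

Every input scatters with the same probability $q$. If no photon is scattered, the gate is perfect.

## IV. Errors due to spontaneous emission

### A. Error in terms of the excited population

We now consider an arbitrary pulse. A scattered photon need not cause an error, because the system may return to the correct state. Splitting the evolution at the first decay gives

$$e(\psi)=1-|\langle\psi|U^\dagger M(T)|\psi\rangle|^2-\Gamma\int_0^Tp_\psi(t)\,y_\psi(t)\,dt .\tag{12}$$

Here $y_\psi(t)$ is the overlap with $U\psi$ of the final state obtained by starting Eq. (3) from $R$ at time $t$. We will use the Bloch-sphere average

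$$\overline{\langle\psi|B|\psi\rangle\langle\psi|B'|\psi\rangle}=\tfrac16(\mathrm{tr}B\,\mathrm{tr}B'+\mathrm{tr}BB').\tag{13}$$

It gives $\overline{p_\psi}=P/2$, $\overline{p_\psi^2}=P^2/3$ and $\overline{p_\psi y_\psi}\le P/3$.

We first show that a good gate scatters little and has $M(T)$ close to $U$. Choose the global phase of $U$ so that $g=\mathrm{tr}\,U^\dagger M(T)\ge0$, and let $\ell=2-\mathrm{tr}\,M(T)^\dagger M(T)$. By Eq. (8), $\ell\ge\Gamma\int P\,dt$, so averaging Eq. (12) gives $6\bar E\ge4-g^2-\ell$. The Cauchy–Schwarz inequality gives $g^2\le2(2-\ell)$, that is, $\ell\le(4-g^2)/2$. Hence $4-g^2\le\eta^2$, where $\eta=(12\bar E)^{1/2}$. Since $g\le2$, we obtain

$$\|M(T)-U\|_2^2\le4-2g\le\eta^2,\qquad \Gamma\int_0^TP\,dt\le\frac{\eta^2}{2},\tag{14}$$

where $\|\cdot\|_2$ is the Frobenius norm.

Next we estimate $y_\psi$. Write $W=W(T,t)$ and $\xi_\psi=W^\dagger U\psi$. Both $\xi_\psi$ and $\psi(t)$ have norm at most one, and their scalar product is $\langle\psi|U^\dagger M(T)|\psi\rangle$. Therefore $\|\xi_\psi-\psi(t)\|^2\le4-2g\le\eta^2$.

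Histories with no further decay contribute $\langle\xi_\psi|R|\xi_\psi\rangle$ to $y_\psi$. The others contribute at most their probability. That probability is bounded by $\Gamma T$, and also by

$$\mathrm{tr}\,R(1-W^\dagger W)\le2-\|\Pi W\Pi\|_2^2=2-\sum_{\psi=0,1}\|\Pi\xi_\psi\|^2=P(t)+O(\eta).$$

The last step uses Eqs. (8) and (14). We conclude that

$$-O(\eta)\le y_\psi(t)-\langle\psi|M^\dagger RM|\psi\rangle\le\min\{\Gamma T,P(t)\}+O(\eta).\tag{15}$$

This estimate includes repeated scattering and does not require $\Gamma T$ to be small.

Equations (8) and (12) give $e(\psi)\ge\Gamma\int p_\psi(1-y_\psi)\,dt$. By Eq. (13), the average of $p_\psi\langle\psi|M^\dagger RM|\psi\rangle$ is at most $P(b+\|R\|)/6$. Using the bound $P$ in Eq. (15), we find

$$\bar E\ge k\,\Gamma\int_0^TP(1-3P)\,dt-O(\eta^3),\qquad k=\frac{3-b-\|R\|}{6}\ge\frac16 .\tag{16}$$

For equal branching, $\langle\psi|M^\dagger RM|\psi\rangle\le\frac b2(1-p_\psi)$. Using the bound $\Gamma T$ in Eq. (15) then gives

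$$\bar E\ge\Gamma\int_0^Tw(P)\,dt-O(\eta^3+\eta^2\Gamma T),\qquad w(P)=\frac{2-b}{4}P+\frac b6P^2 .\tag{17}$$

### B. Reduction to a path in the unit disc

It remains to find how much excited population a rotation requires. The difficulty is that the driven superposition may change arbitrarily in time. We remove this freedom by assigning a single complex number to $M$.

For an invertible $2\times2$ contraction with polar decomposition $M=VS$, let $\varphi\in[0,\pi]$ be the Bloch-sphere rotation angle of the unitary $V$. Define $\zeta(M)=|\det M|\,e^{i\varphi}$, and set $\zeta=0$ for singular $M$. We claim that any two contractions satisfy

$$|\zeta(M)-\zeta(M')|\le\|M-M'\|_1,\tag{18}$$

where $\|\cdot\|_1$ is the trace norm.

The function $\zeta$ is continuous and the contractions form a convex set. A segment with invertible endpoints contains only finitely many singular matrices. It therefore suffices to prove $|\dot\zeta|\le\|\dot M\|_1$ along a smooth path of invertible contractions.

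Choose a basis in which $S=\mathrm{diag}(s_1,s_2)$ at the instant considered. Put $r=s_1s_2$, $Y=V^\dagger\dot M$ and $K=V^\dagger\dot V$. From $Y-Y^\dagger=KS+SK$ we obtain

$$K_{jl}=\frac{Y_{jl}-Y_{lj}^*}{s_j+s_l},\qquad \dot r=s_2\,\mathrm{Re}\,Y_{11}+s_1\,\mathrm{Re}\,Y_{22}.$$

The angular velocity $\vec\omega$ of $V$ satisfies $\vec u\cdot\vec\omega=\mathrm{Re}\,\mathrm{tr}(-i\vec u\cdot\vec\sigma\,K)$ for every unit vector $\vec u$. Since $\varphi$ is the distance from the identity in the rotation group, $|\dot\varphi|\le|\vec\omega|$.

Define the matrix $N_{jl}=2s_1s_2/(s_j+s_l)$, and let $\circ$ denote the entrywise product. The formulas above give, for any angle $\beta$,

$$\dot r\cos\beta+r\,\vec u\cdot\vec\omega\,\sin\beta=\mathrm{Re}\,\mathrm{tr}[(N\circ G)Y],\qquad G=\cos\beta-i\vec u\cdot\vec\sigma\sin\beta .\tag{19}$$

The matrix $G$ is unitary. The matrix $N$ is positive semidefinite, with diagonal entries $s_2,s_1\le1$. Schur's inequality [15] states that $\|N\circ G\|\le\|G\|\max_jN_{jj}$ for positive semidefinite $N$. The right side of Eq. (19) is thus at most $\|Y\|_1=\|\dot M\|_1$. The maximum of the left side over $\beta$ and $\vec u$ is $(\dot r^2+r^2|\vec\omega|^2)^{1/2}\ge|\dot\zeta|$. This proves Eq. (18).

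By Eq. (7), $\|\dot M\|_1\le\Omega_0\sqrt P$. By Eq. (8), $\det M^\dagger M$ lies between $1-P-\Gamma\int P\,dt$ and $1-P$. With Eq. (14), every pulse therefore defines a path $\zeta(t)=\zeta(M(t))$ such that

$$\zeta(0)=1,\quad \zeta(T)=e^{i\Lambda}+O(\eta),\quad |\dot\zeta|\le\Omega_0\sqrt P,\quad P\le1-|\zeta|^2\le P+\frac{\eta^2}{2}.\tag{20}$$

### C. Optimal error for slow gates

Let $A$ be large and $\epsilon$ small, with no relation between the two. For the lower bound we need only consider pulses with $\bar E\le\Lambda^2\epsilon$. Then $\eta=O(\sqrt\epsilon)$, and Eq. (14) gives $\int P\,dt=O(T/A^2)$.

By Eq. (7), $\sqrt P$ starts from zero and grows at a rate of at most $\Omega_0$. Integrating backwards from its maximum gives

$$\max_tP^{3/2}\le3\Omega_0\int_0^TP\,dt=O(1/A).$$

The path thus stays close to the unit circle, and its argument obeys $|\dot\varphi|\le\Omega_0\sqrt P/|\zeta|$. The Cauchy–Schwarz inequality yields

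$$[\Lambda-O(\eta)]^2\le\Omega_0^2\int_0^TP(1-3P)\,dt\int_0^T\frac{dt}{(1-3P)|\zeta|^2}.$$

By Eq. (20), the last integral is $T[1+O(\epsilon+A^{-2})]$. Equation (16) now gives, for every pulse and every $R$,

$$E\ge\bar E\ge k\,\Lambda^2\epsilon\,[1-O(\sqrt\epsilon+A^{-2})].\tag{21}$$

For equal branching, $k=(2-b)/4$, and the pulse of Sec. III B reaches this bound. For that pulse, Eqs. (11) and (12) give $e(\psi)=q-\Gamma\int p_\psi y_\psi\,dt$ and $\Gamma\int p_\psi\,dt=q$. In particular $\eta=O(\sqrt\epsilon)$, so Eq. (15) gives $y_\psi\ge b/2-O(\sqrt\epsilon+A^{-2})$. Inserting the bound on $q$ and comparing with Eq. (21), we obtain our first main result. **For equal branching,**

$$\boxed{\,E_{\rm opt},\ \bar E_{\rm opt}=\frac{2-b}{4}\,\frac{\Lambda^2\Gamma}{\Omega_0^2T}\,\big[1+O(\sqrt\epsilon+A^{-2})\big].}\tag{22}$$

For $b=1$ and $\Gamma=2\gamma$ this is Eq. (1). In terms of the detuning used, the optimal error is $\Lambda\gamma/(2\Delta_0)$.

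For unequal branching, the same pulse has $\overline{p_\psi y_\psi}=P(b+\langle\pm|R|\pm\rangle)/6$ to leading order in its two halves. Its average error is again $(2-b)\Lambda^2\epsilon/4$. Together with Eq. (21), this determines $\bar E_{\rm opt}$ to within a factor of $3/2$ for every $R$.

### D. Optimal error at any gate time

We now fix $A$, assume equal branching, and let $\Gamma/\Omega_0\to0$. Primes denote derivatives with respect to $\tau=\Omega_0t$. Call a Lipschitz path in the closed unit disc *admissible* if

$$\zeta(0)=1,\qquad\zeta(A)=e^{i\Lambda},\qquad|\zeta'|^2\le1-|\zeta|^2 .\tag{23}$$

Define its cost as $\int_0^Aw(1-|\zeta|^2)\,d\tau$, and let $C(\Lambda,A)$ be the least cost, or $\infty$ if there is no admissible path. In integrated form, the speed constraint is preserved under uniform limits. By the Arzelà–Ascoli theorem, the minimum is therefore attained when it is finite, and $C$ is lower semicontinuous.

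Every admissible path is produced by a pulse acting on $|+\rangle$ alone. Take $\Delta=0$. On each maximal open interval where $|\zeta|<1$, set

$$x=\sqrt{1-|\zeta|^2}\;e^{i\alpha},\qquad \alpha'=\frac{\mathrm{Im}\,\zeta^*\zeta'}{1-|\zeta|^2},\qquad \Omega=\frac{i\Omega_0\zeta'}{x}.\tag{24}$$

Elsewhere set $x=\Omega=0$. Then $|\Omega|\le\Omega_0$, and substitution shows that $a=\zeta$ and $x$ satisfy Eq. (9) with $\Gamma=0$ on each interval. There $|x'|\le1$, and $x$ tends to zero at the endpoints. Hence $x$ is Lipschitz on $[0,A]$, and Eq. (9) holds almost everywhere.

Without decay this pulse performs $U$ exactly, up to a global phase. Perturbation theory in $\Gamma$ gives

$$U^\dagger M(T)=1-\frac\Gamma2\int_0^T|c\rangle\langle c|\,dt+O(\Gamma^2T^2),\qquad y_\psi=\frac b2(1-p_\psi)+O(\Gamma T).$$

Equation (12) then gives $\bar E=\Gamma\int w(P)\,dt+O(\Gamma^2T^2)$, with $P=1-|\zeta|^2$. Choosing a path of least cost shows that $\bar E_{\rm opt}\le(\Gamma/\Omega_0)[C+o(1)]$.

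Conversely, take any sequence of pulses with $\bar E\to0$. By Eq. (20), a subsequence of their paths converges uniformly to an admissible path, and $P$ converges uniformly to $1-|\zeta|^2$. If no admissible path exists, the error is thus bounded away from zero. Otherwise, near-optimal pulses have $\eta^2=O(\Gamma/\Omega_0)$, so the remainder in Eq. (17) is $o(\Gamma/\Omega_0)$. This proves our second main result. **For equal branching and any fixed $A$ with $C<\infty$,**

$$\boxed{\,\bar E_{\rm opt}=\frac{\Gamma}{\Omega_0}\,\big[C(\Lambda,A)+o(1)\big].}\tag{25}$$

In particular, changing the driven superposition during the gate cannot lower the average error at this order.

### E. Calculation of the optimal error

The minimization over paths can be reduced to three real parameters. Write $\zeta=\cos\theta\,e^{i\varphi}$ and $f(\theta)=w(\sin^2\theta)$. For $0<h\le\pi/2$, define

$$D_h=\sup_{\lambda,L}\Big\{L\Lambda-\lambda A+2\int_0^h\sqrt{(f+\lambda)^2-L^2\tan^2\theta}\;d\theta\Big\}.\tag{26}$$

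The supremum is over $\lambda,L\ge0$ with $f+\lambda\ge L\tan\theta$ on $[0,h]$. For $h=\pi/2$ this forces $L=0$. We show that

$$C(\Lambda,A)=\min_{0<h\le\pi/2}D_h .\tag{27}$$

Take an admissible path and let $h$ be the maximum of $\theta$. Equation (23) gives $|\theta'|\le1$. If $h<\pi/2$, it also gives $|\varphi'|\le\tan\theta\sqrt{1-\theta'^2}$, and $\int|\varphi'|\,d\tau\ge\Lambda$. The Cauchy–Schwarz inequality then gives

$$f+\lambda\ge L|\varphi'|+\sqrt{(f+\lambda)^2-L^2\tan^2\theta}\;|\theta'| ,\tag{28}$$

where the first term on the right is absent for $h=\pi/2$. Each value of $\theta$ below $h$ is crossed at least twice. Integration therefore shows that the cost is at least $D_h$.

It remains to show that $D_h\ge C$ for every $h$. For $h=\pi/2$, $D_h$ is infinite if $A<\pi$. Otherwise it equals $2\int_0^{\pi/2}f\,d\theta$, the cost of moving radially to the origin and out to $e^{i\Lambda}$.

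For $h<\pi/2$, consider paths on which $\theta$ rises to $h$ with $d\tau/d\theta=m(\theta)\ge1$ and then falls symmetrically. Let $v(\tilde A,\tilde\Lambda)$ be the infimum of the cost $2\int_0^hfm\,d\theta$ over integrable $m$ satisfying

$$2\int_0^hm\,d\theta\le\tilde A,\qquad 2\int_0^h\tan\theta\sqrt{m^2-1}\,d\theta\ge\tilde\Lambda .$$

For $\tilde\Lambda>0$ we have $v(\tilde A,\tilde\Lambda)\ge C(\tilde\Lambda,\tilde A)$, since one can reduce $\varphi'$ and wait at the endpoint at no cost. The function $v$ is nonnegative and convex, because $\sqrt{m^2-1}$ is concave.

If $f+\lambda\ge L\tan\theta$, the infimum over $m\ge1$ of $(f+\lambda)m-L\tan\theta\sqrt{m^2-1}$ is the square root in Eq. (26). Otherwise it is $-\infty$. Hence $D_h$ is the convex biconjugate of $v$ at $(A,\Lambda)$. The biconjugate of a proper convex function is its lower semicontinuous hull [16]. Since $C$ is lower semicontinuous and lies below $v$, we obtain $D_h\ge C$. This proves Eq. (27).

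When the supremum belonging to an optimal path is attained with $L>0$, equality holds in Eq. (28). The optimal pulse then has full intensity throughout, and it follows by quadrature from Eq. (24) and

$$|\varphi'|=\frac{L\tan^2\theta}{f+\lambda},\qquad \theta'^2=1-\frac{L^2\tan^2\theta}{(f+\lambda)^2}.$$

### F. Examples: the fastest gates and the slow limit

Replace $f$ by zero in Eq. (28) and take $\lambda=1$, $L=\cot h$. Integration gives

$$A\ge L\Lambda+\pi\big(\sqrt{1+L^2}-L\big)\ge\sqrt{\Lambda(2\pi-\Lambda)}\equiv A_{\min}.\tag{29}$$

This is the known speed limit [9], reached by a square pulse with $\Delta=2\Omega_0(\pi-\Lambda)/A_{\min}$. Equation (25) therefore holds for all $A\ge A_{\min}$.

For $\Lambda=A=\pi$, Eq. (29) forces $h=\pi/2$. With $b=1$ we find $C=3\pi/16$, which is three quarters of the value extrapolated from Eq. (22). The condition $A\gg1$ in that equation is thus needed.

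For large $A$, set $\kappa=2b/(6-3b)$. We show that

$$C=\frac{2-b}{4}\,\frac{\Lambda^2}{A}\Big[1+\frac{\frac43\Lambda-(1-\kappa)\Lambda^2}{A^2}+o(A^{-2})\Big].\tag{30}$$

Divide all costs by $(2-b)/4$, so that $f=\theta^2+(\kappa-\frac13)\theta^4+O(\theta^6)$, and let $\mu=\Lambda/A$.

For the upper bound, note that the infimum over $m\ge1$ of $(1+s^2)m-2s\sqrt{m^2-1}$ is $1-s^2$ for $0\le s\le1$. Choose a bounded $m_0(s)$ for which the integral of this expression over $[0,1]$ is as close to $2/3$ as desired. Let $\theta$ rise to $h$ with $m=m_0(\theta/h)$, remain at $h$, and fall symmetrically, always at the maximal $\varphi'$.

The ramps take a time $O(h)$ and contribute a phase $O(h^2)$. The total phase is therefore $\Lambda$ for some $h=\mu[1+O(A^{-2})]$. Put

$$L=2h,\qquad \lambda=2h\tan h-f(h)=h^2+(1-\kappa)h^4+O(h^6).$$

The cost equals $L\Lambda-\lambda A+\int(f+\lambda-L\varphi')\,d\tau$. The integrand vanishes on the plateau, and the ramps contribute $h^3$ times a number arbitrarily close to $4/3$. This gives the upper bound in Eq. (30).

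For the lower bound, an optimal path has cost $O(1/A)$ and $|\theta'|\le1$, so $h\to0$. It also has $\tan h\ge\mu$. In Eq. (26) take $L=2\mu$, and let $\lambda$ be the maximum of $L\tan\theta-f$ over a small fixed interval $[0,\theta_0]$. Then $\lambda=\mu^2+(1-\kappa)\mu^4+O(\mu^6)$. The substitution $\theta=\mu s$ shows that the integral up to $\arctan\mu$ is $[\frac23+o(1)]\mu^3$. This gives the matching lower bound.

For the model of Ref. [1], the bracket in Eq. (30) is $1+\Lambda(4-\Lambda)/(3A^2)+o(A^{-2})$.

## V. Conclusions

For slow Raman gates with equal branching, the estimate $\Lambda\gamma/\Delta$ can be replaced by a sharp limit over all pulses, Eq. (22). The limit is half as large, so a given worst-case error can be reached with half the laser power or in half the time. The pulse that attains it has no non-adiabatic error. Equations (25) and (27) give the optimal average error for every gate time down to the speed limit.

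Two cases remain open within this model. We have not found the optimal worst-case error at fixed $\Omega_0T$, for which Eq. (25) is only a lower bound. For unequal branching we have determined the optimal average error of slow gates only to within a factor of $3/2$.

The results assume one excited level, the rotating-wave approximation and no direct coupling between the qubit states. Restrictions on the pulses, such as a finite bandwidth, leave the lower bounds valid. Additional excited levels, as in trapped ions [4,5], require a separate analysis.
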